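\documentclass[sigconf]{acmart}
\setcopyright{none}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Distributed Symmetric Key Establishment at optimal cost: \break Short tags, and a matching lower bound on pre-shared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distributed Symmetric Key Establishment (DSKE) gives two clients an information-theoretically secure key, using random tables that each of them shares with $n$ Security Hubs. For an $m$-bit key and error $2^{-\kappa}$, existing DSKE protocols take $m+\Omega(\kappa)$ bits from every table, and they can need exponential time under attack. We give an interactive, polynomial-time protocol that is secure against $t$ compromised Hubs and completes despite $f\le t$ faulty ones. Authentication included, it takes $(m+O(\Delta))/g+O(\log nm)$ bits from each table, where $g=n-t-f$ and $\Delta=\max\{\kappa,\min\{g\kappa,\sqrt{m\kappa}\}\}$. We prove that $(m+\Omega(\Delta))/g$ bits are necessary for any protocol that, like DSKE, reads its tables at fixed positions that do not depend on the peer. An adapted version keeps all four security thresholds of DSKE and pays only for the faults that occur. With $n=2t+1$ and no faults, a client's total cost falls from $n(m+\Omega(\kappa))$ bits to $O(m+\kappa+n\log n)$ bits.
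\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Public-key methods of key establishment are secure only while certain computations stay out of reach. For factoring and discrete logarithms, a large quantum computer would end that \cite{shor}. A one-time pad needs no such assumption \cite{shannon}, but it uses up shared randomness, and that randomness must first be delivered.

Lo, Montagna and von Willich \cite{lo} introduced Distributed Symmetric Key Establishment (DSKE) to make the delivery scale. Each client receives a table of random bits from each of $n$ \textit{Security Hubs}. Alice splits a key into shares with threshold $k$, and each Hub relays one share to Bob under one-time pads. Up to $t=k-1$ compromised Hubs can neither learn nor alter the key, even when the adversary also controls the network. The protocol completes if at most $\min(t,n-k)$ Hubs are faulty. Lin et al.\ later proved it composably secure \cite{lin23,lin24}.

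The tables are the scarce resource, since they are refilled by courier or by quantum key distribution. For an $m$-bit key, DSKE takes $m$ bits and five field elements from \textit{each} of a client's $n$ tables. In a recent deployment this is 896 bits per table for a 256-bit key, most of it for authentication \cite{joh}. Under attack Bob may have to try $\binom nk$ sets of shares, and the same factor enters the error bound \cite{lin23}. For error $2^{-\kappa}$, that bound calls for field elements of more than $\kappa+\log\binom nk$ bits.\footnote{Logarithms are to base 2.}

Several lines of work lower parts of this cost. Ramp sharing \cite{ramp} divides a long secret among the paths, and it gives optimal leading rates in secure message transmission \cite{ddwy,ggo,ahmadi} and in communication-efficient secret sharing \cite{huang,bitar}. Robust secret sharing can be decoded in polynomial time with $O(\kappa\log n\log nm)$ extra bits per share at the optimal threshold \cite{msv}, and with much shorter shares a constant fraction below it \cite{cddfs,cher}. These results take the channel to each honest party as given. In DSKE that channel is paid for from the table, and an ordinary message tag already costs $\kappa$ bits per Hub. Robertson, Schaffner and Verschoor \cite{rsv} avoid link tags on fixed relay paths, but still add $\Omega(\kappa)$ bits to every share. To our knowledge, no earlier protocol for the DSKE network spends $o(\kappa)$ bits per table, and the least possible cost was not known beyond its leading term.

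In this paper we determine that cost. Suppose the protocol must complete despite $f$ faulty Hubs, and put
\[
g=n-t-f,\qquad \Delta=\max\bigl\{\kappa,\ \min\{g\kappa,\sqrt{m\kappa}\}\bigr\}.
\]
We show that the least number $c$ of bits taken from each table satisfies
\begin{equation}\label{eq:main}
\frac{m+\Delta/8-6}{g}\ \le\ c\ \le\ \frac{m+28\Delta}{g}+6\log\bigl(20n(m+\kappa+2n)\bigr).
\end{equation}
The upper bound comes from a polynomial-time protocol whose tags can be far shorter than $\kappa$ bits. The adversary will sometimes forge such a tag, and the secret sharing is sized to absorb a few forgeries. The lower bound holds for $\kappa\ge6$ and $m\le2^\kappa$, with any number of rounds, for protocols that read fixed table positions chosen independently of the peer. It rests on an attack in which other clients trick honest Hubs into handing over Alice's and Bob's table bits. This attack is the source of the $\sqrt{m\kappa}$ term.

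Several ingredients are borrowed. Checking shares against hashes after delivery is standard in message transmission \cite{fw,ggo}. Cevallos et al.\ \cite{cfor} let Reed--Solomon decoding absorb the failures of short tags, and Hazay et al.\ \cite{tiny} base security on the short keys of many honest parties. The lower bound builds on impersonation bounds for authentication \cite{simmons,maurer00} and on the mutual-information bound for key agreement \cite{maurer93,ac}. What is new is a protocol that shortens the link tags themselves, and the matching order of the redundancy $\Delta$ in \eqref{eq:main}.

Sec.~\ref{sec:prot} describes the protocol, and Sec.~\ref{sec:adapted} adapts it to an unknown number of faults. Sec.~\ref{sec:sec} proves security and the lower bound. Sec.~\ref{sec:impl} discusses implementation costs, and Sec.~\ref{sec:concl} concludes.

\section{The Short-Tag Protocol}\label{sec:prot}

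Alice ($A$) transports an $m$-bit secret $S$ to Bob ($B$) through Hubs $P_1,\dots,P_n$. To establish a key she chooses $S$ uniformly. The protocol has a \textit{fault budget} $f$ and a \textit{slack} $x$, which are integers with
\[
0\le f\le f_{\max}:=\min(t,n-k),\qquad 0\le x<g/2 .
\]
Thus $g\ge1$ and $2f\le f+t<n$. The slack is the number of short checks that may be fooled without harm. There are four phases:
\begin{enumerate}
\item Table generation and distribution
\item Peer identity establishment
\item Key agreement
\begin{enumerate}
\item Share generation
\item Share distribution
\item Share checking
\end{enumerate}
\item Key reconstruction and validation
\end{enumerate}
As in the adapted protocol of \cite{lo}, messages go from Alice to Bob, back, and forward again. Here they all pass through the Hubs, so no direct link is needed.

\subsection{Table generation and distribution}

As in DSKE, every client--Hub pair holds an independent, uniformly random table. Set
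\begin{align*}
N&=m+\kappa+2n, & w&=\Bigl\lceil\frac{\kappa}{x+1}\Bigr\rceil+\lceil\log 5nN\rceil,\\
K&=n-f-x, & L&=\Bigl\lceil\frac{m}{(g-2x)w}\Bigr\rceil .
\end{align*}
Let $\F=\mathrm{GF}(2^w)$, and fix distinct points $\xi_1,\dots,\xi_n\in\F$. For $s\in\F$ and a vector $\mu$ over $\F$, write $h(s,\mu)=\sum_{j\ge1}\mu_js^j$. The \textit{tag} of $\mu$ under a one-time key $(\alpha,\beta)\in\F^2$ is $\beta+h(\alpha,\mu)$, in the manner of Wegman and Carter \cite{wc}.

The tables are cut into \textit{segments}. A segment holds a pad in $\F^{L+1}$ and two tag keys, so it has $(L+5)w$ bits. A client's \textit{slot} $\sigma$ consists of the $\sigma$-th segment of each of its $n$ tables. A client uses each slot once. The parameters of a slot, and whether it is for sending or receiving, are fixed when the tables are laid out. No message can change them.

\subsection{Peer identity establishment}

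Alice takes an unused sending slot $\sigma_A$, Bob takes an unused receiving slot $\sigma_B$, and they exchange these numbers in the clear. The \textit{label} of the run is $\lambda=(A,\sigma_A,B,\sigma_B)$, possibly with a further description of the run. We assume that labels are encoded as $\kappa$ field elements.\footnote{Any fixed length up to $N$ elements will do.}

Each client sends every Hub a \textit{request}, which is $\lambda$ tagged with the first key of the client's segment. A Hub examines only the first request that it receives for any segment. It \textit{serves} $\lambda$ if the requests it examined for both segments named in $\lambda$ carry $\lambda$ and have valid tags. A Hub therefore serves at most one label with each segment.

Below, $a_i$ and $b_i$ are the pads in Alice's and Bob's segments with $P_i$.

\subsection{Key agreement}

\subsubsection{Share generation}
Alice pads $S$ with zeros and writes it as $L$ vectors in $\F^{g-2x}$. For $j=1,\dots,L$ she forms a polynomial $Q_j$ of degree less than $K=(t+x)+(g-2x)$. Its lowest $t+x$ coefficients are uniformly random, and the others are the $j$-th vector. The share of $P_i$ is $Y_i=(Q_1(\xi_i),\dots,Q_L(\xi_i))$. She also draws uniform masks $p_1,\dots,p_n\in\F$.

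\subsubsection{Share distribution}
Alice sends $(Y_i,p_i)+a_i$ to $P_i$. A Hub serving $\lambda$ adds $b_i-a_i$ to the first such message and forwards it. Bob subtracts $b_i$ from the first message that arrives in the name of $P_i$, and obtains $(Y_i',p_i')$. These messages carry no tags. After a deadline Bob takes no more shares.

\subsubsection{Share checking}
Bob then draws a uniform \textit{challenge} $s=(s_1,\dots,s_n)\in\F^n$ and sends it, untagged, through all the Hubs. Alice takes the vector $s'$ reported by the most Hubs. She computes a single \textit{response}
\[
(s',y_1,\dots,y_n),\qquad y_i=p_i+h(s_i',Y_i),
\]
and sends it to every Hub, tagged with the second key of her segment. A Hub serving $\lambda$ examines the first response that it receives. If the tag is valid, the Hub forwards the response to Bob, tagged with the second key of his segment. Bob examines the first response from each Hub.

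\subsection{Key reconstruction and validation}

Bob \textit{accepts} a response if it contains his challenge $s$ and has arrived with valid tags from at least $n-f$ Hubs. If he accepts none, he aborts. Otherwise, let $R$ be the set of $i$ for which he holds a share and
\[
p_i'+h(s_i,Y_i')=y_i .
\]
He decodes each of the $L$ coordinates of $(Y_i')_{i\in R}$ with the Berlekamp--Welch algorithm.\footnote{Given values at $|R|$ distinct points, of which at most $(|R|-K)/2$ differ from a polynomial of degree less than $K$, it finds that polynomial in polynomial time \cite{bw}.} If this gives $L$ polynomials that together match at least $n-f$ of the shares in $R$, he outputs the secret in their upper coefficients. Otherwise he aborts.

\section{Adapted protocol}\label{sec:adapted}

A large budget $f$ is wasteful when the Hubs are working. The adapted protocol makes a sequence of \textit{attempts}, each a run of Sec.~\ref{sec:prot}, and raises the budget only after a failure. The clients reserve slots and labels for all $r$ possible attempts at the start. Slots that turn out not to be needed remain unused. Every attempt has security parameter $\kappa'=\kappa+\lceil\log r\rceil$, and its label also names the session and the part of $S$ that it carries.

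After each attempt Bob reports success or failure through all the Hubs, without tags. Alice counts the attempt as failed unless most Hubs report success. We use two schedules.
\begin{itemize}
\item \textit{Halving.} Every attempt carries all of $S$. Attempt $j$ has budget $n-t-g_j$, where $g_1=n-t$ and
\[
g_{j+1}=\max\{\lfloor g_j/2\rfloor,\ n-t-f_{\max}\}.
\]
The slack is chosen as in Corollary~\ref{cor:cost}. The schedule ends at the first success, or after the attempt with budget $f_{\max}$. Here $r\le1+\log n$.
\item \textit{Blocks.} The secret is cut into $b=\lceil\sqrt m\rceil$ blocks, which are sent in turn with slack $0$. The budget starts at $0$. After a failure it rises by one, up to $f_{\max}$, and the block is sent again. Bob outputs $S$ once he has every block. Here $r=b(f_{\max}+1)$.
\end{itemize}

\section{Security analysis}\label{sec:sec}

We keep the threat model of \cite{lo}. The adversary is computationally unbounded, and it may
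\begin{itemize}
\item compromise up to $t$ Hubs, adaptively and at any time, obtaining their complete tables;
\item compromise any clients other than Alice and Bob;
\item read, block, delay, alter and inject messages on all links.
\end{itemize}

Fix a label $\lambda$ and a secret $S$. The adversary may cause either client to use its slot under another label, or not at all. It is told whether Bob aborts on $\lambda$. We also give it all table data outside the two slots of $\lambda$, which accounts for other runs in the network. We prove three properties.
\begin{itemize}
\item \textit{Confidentiality.} For any two secrets, the adversary's views are within statistical distance $2^{-\kappa}$.
\item \textit{Integrity.} Except with probability $2^{-\kappa}$, if Bob outputs a secret for $\lambda$, then Alice ran $\lambda$ and the output is $S$.
\item \textit{Robustness.} Call a Hub \textit{faulty} if it is compromised, or if the adversary interferes on its links with any message concerning the two slots. If both clients run $\lambda$ and at most $f$ Hubs are faulty, Bob outputs $S$ except with probability $2^{-\kappa}$.
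\end{itemize}
In the terms of \cite{lo}, the first two give leakage, injection and malleability thresholds $k$. The third gives disruption threshold $f+1$. For $f=f_{\max}$ this is $\min(k,n-k+1)$, the value that DSKE attains. If the adversary may choose the label adaptively, a union bound multiplies the error by the number of labels available to it.

\subsection{Attacks on the short checks}

We draw Alice's shares and masks at the start of the experiment, whether or not she uses them. Two kinds of \textit{accident} can occur.
\begin{itemize}
\item \textit{Forgery at $P_i$.} While $P_i$ is uncompromised, a tag under one of the four keys in its two segments is found valid, on a message that the other holder of the key has not tagged.
\item \textit{Collision at $P_i$.} When Bob draws his challenge for $\lambda$, he holds $Y_i'\ne Y_i$, and yet $p_i'+h(s_i,Y_i')=p_i+h(s_i,Y_i)$.
\end{itemize}
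A Hub is \textit{exposed} if it is compromised or a forgery occurs at it.

A forged request can make an honest Hub use $a_i$ or $b_i$ with a compromised client, so we treat an exposed Hub as lost. This is why a run uses one slot number in all of a client's tables. Otherwise the adversary could collect lucky forgeries from different positions and steer a single run onto them.

\begin{lemma}\label{lem:acc}
More than $x$ accidents occur with probability at most $2^{-\kappa}$.
\end{lemma}

\begin{proof}
Each key makes at most one tag and checks at most one. So there are at most $5n$ trials: $4n$ for forgeries and $n$ for collisions. We show that each succeeds with probability at most $\delta=N/2^w$, given the outcomes of the earlier trials.

Consider a forgery trial with key $(\alpha,\beta)$, and fix all other randomness. The past depends on this key only through its tag, if one has been made. If none has, the trial succeeds with probability $2^{-w}$. If one has, $\alpha$ is still uniform, because $\beta$ masks the tag. A different message then passes only if $\alpha$ is a root of a nonzero polynomial of degree at most $N$.

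In a collision trial, $s_i$ is drawn after $Y_i',p_i',Y_i,p_i$ are fixed. It must be a root of a nonzero polynomial of degree at most $L\le N$.

Hence any given $x+1$ trials all succeed with probability at most $\delta^{x+1}$. Finally, $\binom{5n}{x+1}\delta^{x+1}\le(5n\delta)^{x+1}\le2^{-\kappa}$ by the choice of $w$.
\end{proof}

\subsection{Analysis of the protocol}

Call the index $i$ \textit{right} if Bob holds $(Y_i',p_i')=(Y_i,p_i)$.

\begin{lemma}\label{lem:bob}
Suppose that at most $x$ accidents have occurred when Bob finishes $\lambda$. If he accepts a response, then Alice sent it under $\lambda$. In that case he outputs $S$ if at least $n-f$ indices are right, and he aborts otherwise.
\end{lemma}

\begin{proof}
At most $t+x<n-f$ Hubs are exposed, so some unexposed Hub really forwarded the response. That Hub served the label in Bob's request, which is $\lambda$. It therefore received a true request for $\lambda$ from Alice, and the response that it forwarded was hers.

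The response contains $s$. So $R$ consists of the right indices, say $u$ of them, and $e\le x$ collisions. If $u\ge n-f=K+x$, then $|R|=u+e\ge K+2e$. Decoding returns $Q_1,\dots,Q_L$, and the final test passes.

Conversely, suppose that the final test passes. The decoded polynomials match at least $n-f-x=K$ right shares, so they are $Q_1,\dots,Q_L$. These match no share at a collision, so $u\ge n-f$.
\end{proof}

\begin{theorem}\label{thm:main}
The protocol of Sec.~\ref{sec:prot} has confidentiality, integrity and robustness. It runs in time polynomial in $n$, $m$ and $\kappa$, and it takes
\[
c=(L+5)w<\frac{m}{g-2x}+6w
\]
bits from each table of either client.
\end{theorem}

\begin{proof}
The cost is the length of a segment. The field can be constructed in polynomial time \cite{shoup}, and the remaining work is polynomial evaluation and $L$ decodings. Integrity follows from Lemmas~\ref{lem:acc} and~\ref{lem:bob}.

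\textit{Robustness.} At least $n-f>n/2$ Hubs are not faulty. They serve $\lambda$, their indices are right, and they report $s$, so $s'=s$. They also forward Alice's response, so Bob accepts it. The two lemmas now apply.

\textit{Confidentiality.} Add the list of accidents to the adversary's view, and stop the experiment just before an $(x+1)$-th accident would take effect. By Lemma~\ref{lem:acc}, it suffices to show that every stopped view $\omega$ has the same probability under any two secrets $S_0$ and $S_1$.

The view $\omega$ determines the set $X$ of exposed Hubs, with $|X|\le t+x$. It also determines which clients run $\lambda$, and the vector $s'$ in Alice's response (take $s'=0$ if she sends none). Choose polynomials $D_1,\dots,D_L$ of degree less than $K$ whose upper $g-2x$ coefficients encode $S_1-S_0$, and which vanish at $\xi_i$ for all $i\in X$. The $t+x$ free coefficients make this possible. Put
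\[
d_i=(D_1(\xi_i),\dots,D_L(\xi_i)),\qquad \theta_i=\bigl(d_i,\,-h(s_i',d_i)\bigr).
\]
Then $\theta_i=0$ for $i\in X$.

Now translate the randomness of the experiment. Add $\theta_i$ to $(Y_i,p_i)$. Subtract $\theta_i$ from $a_i$ if Alice runs $\lambda$, and from $b_i$ if Bob runs $\lambda$. Leave everything else alone. This turns a uniform sharing of $S_0$ into a uniform sharing of $S_1$, and the pads stay uniform and independent. We check, by induction over the steps of the experiment, that an execution with view $\omega$ is mapped to one with view $\omega$.
\begin{itemize}
\item The tables of exposed Hubs, and all tag keys, are unchanged.
\item Under $\lambda$, Alice's ciphertexts $(Y_i,p_i)+a_i$ are unchanged. So are her values $y_i$, because $h$ is linear in its second argument.
\item An unexposed Hub serves only labels that the owners of both slots requested. It therefore uses a translated pad only if both clients run $\lambda$, and then only through the unchanged difference $b_i-a_i$.
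\item Under $\lambda$, Bob's value $(Y_i',p_i')$ moves by $\theta_i$, as Alice's does. The right indices and the collisions are thus unchanged. By Lemma~\ref{lem:bob}, so is his decision to abort.
\item A client that uses its slot under another label sees no change in that slot.
\end{itemize}
The opposite translation is the inverse map, so the two probabilities of $\omega$ are equal.
\end{proof}

\subsubsection{Choice and tradeoff of the slack}

A larger slack shortens all tags and lengthens the shares. Balancing the two gives the upper bound in \eqref{eq:main}.

\begin{corollary}\label{cor:cost}
With $x=\lfloor g\min\{1/4,\sqrt{\kappa/m}\}\rfloor$,
\[
c\le\frac{m+28\Delta}{g}+6\log 20nN=\frac{m+O(\Delta)}{g}+O(\log nm).
\]
\end{corollary}

\begin{proof}
Since $x\le g/4$, we have $gm/(g-2x)\le m+4xm/g$. The last term is $0$ if $x=0$. If $x\ge1$, then $\sqrt{m\kappa}\le g\kappa$, and the term is at most $4\sqrt{m\kappa}\le4\Delta$. Also
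\[
\frac{g\kappa}{x+1}\le\min\bigl\{g\kappa,\ \max\{4\kappa,\sqrt{m\kappa}\}\bigr\}\le4\Delta ,
\]
and $w\le\kappa/(x+1)+\log 20nN$. Insert these bounds in Theorem~\ref{thm:main}. For the second form, use $\log\kappa\le\kappa/g+\log g$.
\end{proof}

\subsection{Analysis of the adapted protocol}

\begin{theorem}\label{thm:adapted}
With either schedule, the adapted protocol has confidentiality and integrity, and it is robust against $f_{\max}$ faulty Hubs. Suppose that $f\le f_{\max}$ Hubs are actually faulty during the session, and let $g=n-t-f$. Except with probability $2^{-\kappa}$, the cost per table is as follows.
\begin{enumerate}
\item With halving, it is
\[
O\Bigl(\frac{m+\kappa}{g}+\log(nm)\log\frac{2n}{g}\Bigr).
\]
If $f=0$, it is $(m+O(\Delta))/g+O(\log nm)$.
\item With blocks, it is $(1+o(1))m/g$ as $m\to\infty$ with $n,\kappa=m^{o(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
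Attempts use disjoint slots and independent coins, and they affect one another only through Bob's success reports. For confidentiality, replace $S_0$ by $S_1$ in one attempt at a time. An adversary that knows both secrets can simulate the other attempts, so each step changes the view by at most $2^{-\kappa'}$. Integrity follows from a union bound.

Except with probability $r2^{-\kappa'}\le2^{-\kappa}$, no attempt has more accidents than its slack. Every attempt with budget at least $f$ then succeeds. Since $f<n/2$, Alice also reads every report correctly. This gives robustness.

For halving, let $j^*$ be the first index with $g_{j^*}\le g$. No later attempt is made. If $j^*>1$, then $g_{j^*}\ge\lfloor(g+1)/2\rfloor\ge g/2$. The earlier gaps exceed $g$, and each is at most half of the one before. Hence $\sum_{j\le j^*}1/g_j\le4/g$ and $j^*\le2+\log(n/g)$. By Corollary~\ref{cor:cost} and $\Delta=O(m+\kappa)$, attempt $j$ costs $O((m+\kappa)/g_j+\log nm)$. Summing gives the first bound. If $f=0$, only the first attempt is made, and replacing $\kappa$ by $\kappa'$ raises $\Delta/g$ by at most $\kappa'-\kappa=O(\log n)$.

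For blocks, the budget never exceeds $f$. There are thus at most $b+f$ attempts, each costing at most $\lceil m/b\rceil/g+O(\kappa+\log nm)$. The total is $(1+o(1))m/g$.
\end{proof}

\subsection{A matching lower bound}\label{sec:lower}

Consider any protocol among an initiator, a responder and the Hubs, in a network with at least four clients. It may use private coins, any finite number of rounds and unlimited computation. All messages are public, and the client--Hub tables are the only pre-shared secrets.

Split the Hubs into a set $G$ of size $g$, a set $T$ of size $t$, and $f$ others. Call a session \textit{quiet} if these $f$ others are cut off and there is no further interference. With $\varepsilon=2^{-\kappa}$, we assume the following for every ordered pair of clients.
\begin{itemize}
\item[(P1)] In a quiet session, both clients output the same $m$-bit key except with probability $\varepsilon$.
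\item[(P2)] A quiet session on fresh tables reads only $c$ fixed positions of each table. These may depend on the table and on its client's role, but not on who the peer is.
\item[(P3)] Under our threat model, replacing the initiator's key, when it outputs one, by a fresh uniform key changes the joint law of its output and the adversary's view by at most $\varepsilon$. The responder outputs a key for a session that the named initiator never started with probability at most $\varepsilon$.
\end{itemize}
Assumption (P2) holds when a session takes the next unused bits of each table, as in DSKE and in our protocols. It is what frees a client from setting bits aside for each possible peer. Only quiet sessions are required to be cheap, so the bound also covers protocols that adapt to the faults.

\begin{theorem}\label{thm:lower}
If $\kappa\ge6$ and $m\le2^\kappa$, then \textup{(P1)--(P3)} imply
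\[
gc\ \ge\ m-6+\max\Bigl\{\kappa,\ \min\Bigl\{\frac{g\kappa}{8},\frac{\sqrt{m\kappa}}{4}\Bigr\}\Bigr\}.
\]
\end{theorem}

The idea is that an economical protocol makes each Hub reveal nearly all of one client's $c$ bits to that client's peer. Little is then left to authenticate the client, so a false peer can obtain those bits.

Put $D=gc-m$. In a quiet session, let $U_i,V_i\in\{0,1\}^c$ be the bits at the fixed positions of the initiator's and the responder's tables with $P_i$. Let $U$ and $V$ collect these over $i\in G\cup T$. Let $\bar U$ consist of $U$, the initiator's coins and its tables with the Hubs that are cut off, and define $\bar V$ likewise.

Let $M=(M_1,M_2,\dots)$ be the transcript. Allowing empty messages, we may fix the order of speaking, and we write $j\sim i$ if $P_i$ sends $M_j$. The probability of a transcript is a product of one factor for each party. So for $j\sim i$, the law of $M_j$ given $(\bar U,\bar V,M_{<j})$ depends only on $(U_i,V_i,M_{<j})$, and it is the same whoever produces the other parties' messages. Define
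\begin{align*}
\varphi_i&=\sum_{j\sim i}\bigl[H(M_j\mid V,M_{<j})-H(M_j\mid U_i,V_i,M_{<j})\bigr],\\
\psi_i&=\sum_{j\sim i}\bigl[H(M_j\mid U,M_{<j})-H(M_j\mid U_i,V_i,M_{<j})\bigr].
\end{align*}

\begin{lemma}\label{lem:flow}
Both $\sum_{i\in G}(c-\varphi_i)$ and $\sum_{i\in G}(c-\psi_i)$ are at most $D+5$.
\end{lemma}

\begin{proof}
Let $Z=(U_i,V_i)_{i\in T}$ and $\Phi_j=I(\bar U;\bar V\mid Z,M_{\le j})$, so that $\Phi_0=0$. By the chain rule,
\[
\Phi_j-\Phi_{j-1}\le I(M_j;\bar U\mid\bar V,Z,M_{<j}),
\]
and the same holds with $\bar U$ and $\bar V$ exchanged. One of these two bounds is $0$ if $M_j$ is sent by a client or by a Hub in $T$. If $j\sim i$ with $i\in G$, the displayed bound is at most the $j$-th term of $\varphi_i$.

Let $K_1$ and $K_2$ be the outputs of the initiator and the responder, with an abort read as $0^m$. Data processing gives
\[
I(K_1;K_2\mid Z,M)\le\sum_{i\in G}\varphi_i .
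\]
Apply (P1) and (P3) with $T$ compromised but following the protocol. Then $K_1$ can be coupled to a uniform key independent of $(Z,M)$, so that the two differ with probability at most $2\varepsilon$. Fano's inequality gives $H(K_1\mid Z,M)\ge m-1-2\varepsilon m$, and also $H(K_1\mid K_2)\le1+\varepsilon m$. As $\varepsilon m\le1$, we obtain $\sum_{i\in G}\varphi_i\ge m-5$. The argument for $\psi_i$ is symmetric.
\end{proof}

From now on, $\varphi_i$ refers to a quiet session from Alice to a third client $E$, and $\psi_i$ to one from a fourth client $E'$ to Bob.

\begin{lemma}\label{lem:theft}
Let $J\subseteq G$. By compromising $E$ and talking only to the honest Hubs in $J$, the adversary can guess Alice's bits $U_J=(U_i)_{i\in J}$ with probability at least $2^{-\sum_{i\in J}(c-\varphi_i)}$. By compromising $E'$, it can independently guess Bob's bits $V_J$ with probability at least $2^{-\sum_{i\in J}(c-\psi_i)}$.
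\end{lemma}

\begin{proof}
Let $\pi$ be the law of the quiet session from Alice to $E$. The adversary knows $E$'s bits $V$. It runs this session with the real Hubs in $J$, and draws every other message, including Alice's, from $\pi(M_j\mid V,M_{<j})$. At the end it draws its guess from $\pi(U_J\mid V,M)$. It gives up if a condition has probability zero.

For $(U_J,V,M)$ in the support of $\pi$, the attack produces this triple with probability $2^{-|J|c}\,\pi(V,M)\,\Gamma$, where
\[
\Gamma=\prod_{i\in J}\prod_{j\sim i}\frac{\pi(M_j\mid U_i,V_i,M_{<j})}{\pi(M_j\mid V,M_{<j})}.
\]
Multiply by $\pi(U_J\mid V,M)$ and sum over the support. The guess is correct with probability at least $2^{-|J|c}\,\mathbb E_\pi[\Gamma]$. By Jensen's inequality,
\[
\log\mathbb E_\pi[\Gamma]\ge\mathbb E_\pi[\log\Gamma]=\sum_{i\in J}\varphi_i .
\]
The attack on Bob's bits is symmetric, and it uses different tables and coins.
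\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Alice and Bob take no part in the attacks of Lemma~\ref{lem:theft}. By (P2), the bits guessed there are the ones that they will use in a quiet session with each other.

\textit{Impersonation.} The adversary compromises $T$ and guesses Bob's bits $V_G$. By the two lemmas it is correct with probability at least $2^{-(D+5)}$. It then plays Alice and all Hubs in $G\cup T$ towards Bob, using its guess. Compare this with the execution in which it uses the true $V_G$ instead. That execution is a quiet session, and the two coincide when the guess is correct. By (P1), Bob outputs a key with probability at least $2^{-(D+5)}-\varepsilon$. By (P3) this is at most $\varepsilon$, so
\begin{equation}\label{eq:first}
D+6\ge\kappa .
\end{equation}
In particular $D\ge0$. If $m<\kappa$, then $\sqrt{m\kappa}<\kappa$ and we are done.

\textit{Interception.} Let $m\ge\kappa$ and $y=\lceil(D+\kappa)/c\rceil$. Then $1\le y\le g$ and $(g-y)c\le m-\kappa$. Let $J$ consist of the $y$ Hubs in $G$ with the smallest values of $2c-\varphi_i-\psi_i$. By the two lemmas, the adversary guesses both Alice's $U_J$ and Bob's $V_J$ with probability
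\[
p\ge2^{-2y(D+5)/g}.
\]
It then lets Alice and Bob run their session. It cuts off the $f$ other Hubs, watches $T$, and plays the Hubs in $J$ itself, using its guesses. When the guesses are correct, the execution coincides with a quiet session.

In a quiet session the two clients' outputs are independent given $(U,M)$. Let $\hat K(U,M)$ be Alice's most likely key given $(U,M)$. The conditional probability that both clients output the same key is at most the conditional probability that Alice outputs $\hat K(U,M)$. By (P1), her key therefore equals $\hat K(U,M)$ except with probability $\varepsilon$.

The adversary has $M$, $U_T$ and its guess of $U_J$. It lists $\hat K$ for all values of $U_{G\setminus J}$, which gives at most $2^{m-\kappa}$ keys. Alice's key is on this list with probability at least $p-\varepsilon$. A fresh uniform key is on it with probability at most $\varepsilon$. By (P3), $p\le3\varepsilon$, and hence
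\[
2y(D+5)/g\ \ge\ \kappa-2\ \ge\ \kappa/2 .
\]

Put $D'=D+6$. From $c\ge m/g$ and \eqref{eq:first},
\[
\frac yg\le\frac1g+\frac{D+\kappa}{m}\le\frac1g+\frac{2D'}{m}.
\]
Therefore $2D'/g+4D'^2/m\ge\kappa/2$. One of the two terms is at least $\kappa/4$, so $D'\ge g\kappa/8$ or $D'\ge\sqrt{m\kappa}/4$. Together with \eqref{eq:first}, this proves the theorem.
\end{proof}

Corollary~\ref{cor:cost} and Theorem~\ref{thm:lower} give \eqref{eq:main}. Up to constant factors and $O(\log nm)$ bits per table, the least redundancy $gc-m$ is
\begin{itemize}
\item $\kappa$, for $m\le\kappa$;
\item $\sqrt{m\kappa}$, for $\kappa\le m\le g^2\kappa$;
\item $g\kappa$, for $m\ge g^2\kappa$.
\end{itemize}
Spending $\Omega(\kappa)$ redundant bits at every Hub is thus necessary only for long keys. Since $gc\ge m+\kappa-6$, the halving schedule is optimal for all $f$ at once, up to a constant factor and its logarithmic term. The block schedule has the optimal leading term for all $f$ at once.

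\section{Implementation costs}\label{sec:impl}

We have not implemented the protocol. The figures below are evaluations of the formulas above, for the halving schedule with $\kappa=120$.

Take $n=9$ and $k=5$, the example parameters of \cite{lo}. With 128-bit field elements, DSKE takes 896 bits per table for a 256-bit key, and the error bound of \cite{lin23} is slightly above $2^{-120}$. Our schedule has gaps $5,2,1$, so $\kappa'=122$. The first attempt has $x=1$, $w=76$ and $L=2$, and a session without faults takes 532 bits per table. A session that needs all three attempts takes 2313 bits, so adaptation pays only when faults are uncommon. For an 8~Mbit key without faults, the cost is below $m/5+906$ bits, against more than $m$ for DSKE.

The saving grows with the number of Hubs. For $n=101$, $k=51$ and a 256-bit key, the first attempt has $x=12$, $w=29$ and $L=1$, and it takes 174 bits per table. For the same error, the bound of \cite{lin23} requires more than 1300 bits.

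In exchange for these savings, each attempt needs a round trip. Relaying the challenge and the response also adds $O(n^2w)$ bits of public traffic.

\section{Conclusions}\label{sec:concl}

We have determined how much pre-shared data two DSKE clients must spend on a key. The leading term is exact, and the redundancy is determined up to a constant factor and $O(\log nm)$ bits per table. The protocol that attains this cost runs in polynomial time, and its adapted form keeps the four thresholds of DSKE.

When $k\ge(n+1)/2$ and $n-k$ Hubs really are cut off, $g=1$ and no protocol can improve on the leading term of DSKE. There our gain is polynomial-time reconstruction and the removal of $\log\binom nk$ from the field size. Our results concern two clients and the security definitions of Sec.~\ref{sec:sec}, and we have not treated group keys or recast the proofs in a composable framework. The lower bound does not cover schemes that derive peer-specific pads from a whole table, or that authenticate many sessions together. Whether such schemes can remove the $\sqrt{m\kappa}$ term is left open.

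\end{document}
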